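\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\title{The Sharp Threshold for 2-Universality at Every Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH^\ell(n,2)$ be the family of $n$-vertex graphs with maximum degree at most two and girth at least $\ell$. For fixed $\ell$, Ferber, Kronenberg and Luh found, up to a constant factor, the density at which $G(n,p)$ contains all of these graphs at once. We determine the sharp threshold for every $\ell=\ell(n)$ between $3$ and $n$. It equals
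$\frac1n\max\{(2n\log n)^{1/\ell},\,e\,n^{1/\ell},\,\log n\}$.
When $\ell$ divides $n$, this is also the sharp threshold for a $C_\ell$-factor. For fixed $\ell$ we also find the hitting time: the random graph process typically becomes universal at the moment when every vertex (all but one, if $\ell\nmid n$) lies on an $\ell$-cycle.
\end{abstract}

\section{Introduction}

The binomial random graph $G(n,p)$ has vertex set $[n]$ and contains each possible edge independently with probability $p$. A function $p^*$ is a \emph{sharp threshold} for an increasing property if, for every fixed $\eps>0$, the property holds with high probability (whp) when $p\ge(1+\eps)p^*$ and fails whp when $p\le(1-\eps)p^*$.

Spanning unions of cycles have long been a test case for the study of thresholds. At one extreme is the Hamilton cycle, whose threshold was found by P\'osa \cite{Posa}. At the other is a \emph{$C_\ell$-factor}, a family of disjoint $\ell$-cycles covering all the vertices. For fixed $\ell$, Johansson, Kahn and Vu \cite{JKV} found the order of its threshold. Burghart, Heckel, Kaufmann, M\"uller and Pasch \cite{BHKMP} found the sharp threshold, building on work of Kahn \cite{Kahn} and Riordan \cite{Riordan}, and the hitting time for triangle factors was found in \cite{HKMP}. Kahn, Lubetzky and Wormald \cite{KLW} studied factors of cycles of logarithmic length.

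It is harder to find many spanning graphs simultaneously. A graph is \emph{universal} for a family if it contains a copy of each member. Write $\cH^\ell(n,2)$ for the family of $n$-vertex graphs with maximum degree at most two and no cycle shorter than $\ell$. Improving on Kim and Lee \cite{KL}, Ferber, Kronenberg and Luh \cite{FKL} proved that for fixed $\ell$ the graph $G(n,p)$ is whp $\cH^\ell(n,2)$-universal once $np\ge C(\ell)(n\log n)^{1/\ell}$.

Recently Cohen Antonir, Lichev and Zhukovskii \cite{CLZ} treated growing $\ell$. For $C\log n\le np=n^{o(1)}$, they showed that whp all cycle factors of girth at least $K\log n/\log(np)$ appear, where $C$ and $K$ are large constants. This determines the girth up to a constant factor, and hence the critical value of $np$ up to a constant power.

Our main result is the sharp threshold for the whole range of $\ell$. Put
\[
p^*=p^*(n,\ell):=\frac1n\max\left\{(2n\log n)^{1/\ell},\ e\,n^{1/\ell},\ \log n\right\}.
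\]

\begin{theorem}\label{thm:main}
For every sequence of integers $3\le\ell=\ell(n)\le n$, the function $p^*$ is a sharp threshold for $\cH^\ell(n,2)$-universality. If $\ell\mid n$, it is also a sharp threshold for containing a $C_\ell$-factor.
\end{theorem}

\begin{remark}
The three terms come from three obstructions. For $\ell\le\log(2\log n)$, some vertex lies on no $\ell$-cycle. For $\ell\ge\log n/(\log\log n-1)$, some vertex is isolated. In between, the obstruction is global: the expected number of $C_\ell$-factors is too small. In terms of the girth, if $(1+\eps)\log n\le np\le n^{1/\log\log n}$, then the least $\ell$ for which $G(n,p)$ is $\cH^\ell(n,2)$-universal is whp
\[
\left\lceil\frac{\log n}{\log(np)-1+o(1)}\right\rceil .
\]
\end{remark}

For fixed $\ell$, the setting of \cite{FKL}, we can identify the edge that creates universality. The \emph{random graph process} adds the edges of $K_n$ one at a time in uniformly random order.

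\begin{theorem}\label{thm:hit}
Fix $\ell\ge3$. Let $\tau$ be the first time at which every vertex lies on an $\ell$-cycle if $\ell\mid n$, and the first time at which all but at most one do if $\ell\nmid n$. Whp the random graph process becomes $\cH^\ell(n,2)$-universal exactly at time $\tau$.

Consequently, if $n^{\ell-1}p^\ell/2=\log n+c$ with $c$ fixed, the probability that $G(n,p)$ is $\cH^\ell(n,2)$-universal tends to $e^{-e^{-c}}$ along multiples of $\ell$, and to $(1+e^{-c})e^{-e^{-c}}$ along the other values of $n$.
\end{theorem}

As in \cite{FKL}, we first embed a small family of graphs and then complete them to all of $\cH^\ell(n,2)$. There are two main ingredients. The first, the Skeleton Lemma, rests on the observation that cycle lengths of high multiplicity are cheap to describe, while lengths of low multiplicity account for few cycles. We cut the latter cycles into paths and close them again in stages. Each stage needs so few edges that it can be attempted often enough for a union bound over the choices made so far.

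The second ingredient is a spanning connecting lemma, in the spirit of Montgomery \cite{Mont} and of \cite{CLZ}, which works down to the first moment bound $np=e\,n^{1/\ell}$. We prove it by counting almost spanning path systems, extracting a distribution whose endpoints are well spread, and applying the spread theorem of \cite{FKNP}.

For maximum degree $\Delta\ge3$, the threshold was conjectured in \cite{FKL} to be that of a $K_{\Delta+1}$-factor. See Ferber and Nenadov \cite{FN} and Campos, Morris, Morris and Riordan \cite{CMMR} for progress. We do not address that problem, nor hitting times for growing $\ell$.

\subsection{Notation}
Logarithms are natural unless a base is shown, $n$ is large, $0<\eps<1$ is fixed, and $d:=np$. The length of a path is its number of edges. We write $(x)_k=x(x-1)\cdots(x-k+1)$ and often use $(x)_k\ge(x/e)^k$ for integers $0\le k\le x$. A vertex is \emph{uncovered} if it lies on no $\ell$-cycle.

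A member of $\cH^\ell(n,2)$ is \emph{saturated} if it consists of cycles and at most one path, and this path has fewer than $\ell$ vertices. Every member is contained in a saturated one: join its path components into a single path, and close this path if it has at least $\ell$ vertices.

\subsection{Organization of the Paper}
Section \ref{sec:tools} collects our tools, including the Skeleton Lemma and the statement of the Connecting Lemma. Theorems \ref{thm:main} and \ref{thm:hit} are proved in Sections \ref{sec:main} and \ref{sec:hit}. Appendix \ref{sec:prep} prepares for the proof of the Connecting Lemma, which is given in Appendix \ref{sec:conn}.

\section{Tools and auxiliary results}\label{sec:tools}

\subsection{Probabilistic Tools}
We use the inequalities of Chernoff, Harris and Janson and the Lov\'asz Local Lemma in their standard forms \cite{AS}.

A random subset $A$ of a finite set $X$ is \emph{$q$-spread} if $\Pr[S\subseteq A]\le q^{|S|}$ for all $S\subseteq X$. After conditioning on an event of probability at least $1/2$, such a set is still $2q$-spread. We need the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}, with the error probability given by Bell's version \cite{Bell} of the Park--Pham theorem \cite{PP}.

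\begin{theorem}[\cite{FKNP,Bell}]\label{thm:spread}
There is an absolute constant $C_0$ such that the following holds. Let $A\subseteq X$ be $q$-spread with $|A|\le n$ always, let $t\ge\log n$, and let $p\ge C_0qt$. Then a $p$-random subset of $X$ contains a possible value of $A$ with probability at least $1-e^{-t}$.
\end{theorem}

Give each $v\in[n]$ a \emph{list} of $k$ independent uniform elements of $[n]\setminus\{v\}$, and let $D_k$ be the graph joining each vertex to the entries of its list. Adding $D_k$ costs very little, even near the connectivity threshold.

\begin{lemma}\label{lem:lists}
There is $c=c(\eps)>0$ such that the following holds. If $(1+\eps)\log n\le np=o(n)$ and $k\le cnp$, then $G(n,(1+2\eps)p)$ can be coupled with independent copies of $G(n,p)$ and $D_k$ so that whp it contains both.
\end{lemma}

\begin{proof}
Put $\lambda=-\log(1-p)$ and $j_0=\lceil2k/\eps\rceil$. Let $X$ and $X'$ be Poisson with means $(n-1)\lambda$ and $(1+\eps)(n-1)\lambda$. When $j\ge j_0$ increases by one, the ratio $\Pr[X'=j]/\Pr[X+k=j]$ is multiplied by $(1+\eps)(1-k/(j+1))\ge1$. So $X'$ stochastically dominates $X+k$ once both are conditioned to be at least $j_0$. For small $c$, each condition fails with probability $o(1/n)$. Hence there is a coupling in which $X'\ge X+k$ with probability $1-o(1/n)$.

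Start with the multigraph whose edge multiplicities are independent Poisson variables of mean $(1+2\eps)\lambda$. Its underlying graph can be coupled inside $G(n,(1+2\eps)p)$. Process the vertices in turn. At $v$, split off a Poisson star with mean $(1+\eps)\lambda$ on each pair containing $v$. It consists of $X'$ independent uniform edges at $v$. Replace it by the list of $v$ and an independent Poisson star with mean $\lambda$ on each pair. By the coupling, this creates no new edge, except with probability $o(1/n)$. The mean on each pair drops by $\eps\lambda$ twice, so we end with $G(n,p)$ and an independent $D_k$.
\end{proof}

\subsection{Threshold for $C_\ell$-factors}
In this subsection $\ell\le2\log^{1/10}n$ and $1/n\le p\le2p^*$, and we write
\[
\mu=\mu(p):=n^{\ell-1}p^\ell/2.
\]
Let $\Gamma$ be a graph on $[n]$ of maximum degree at most $\Delta$, where $2\le\Delta\le e^{O(\ell)}\log n$. Summing over the $\ell$-cycles $C$ of $K_n$ that pass through a given vertex and have some but not all of their edges in $\Gamma$, we get
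\begin{equation}\label{eq:overlap}
\sum_C p^{|E(C)\setminus E(\Gamma)|}\le(2\Delta)^\ell d^{\ell-1}/n\le n^{-1/(2\ell)}.
\end{equation}
Indeed, once we fix which $s\in[1,\ell-1]$ of the edges lie outside $\Gamma$, there are at most $n^{s-1}\Delta^\ell$ such cycles.

\begin{lemma}\label{lem:uncovered}
Let $\mu=O(\log n)$ and let $Z\subseteq Y$ be vertex sets of bounded size. In $G(n,p)$, each of the following events has probability $(1+o(1))e^{-|Z|\mu}$:
\begin{enumerate}[(i)]
\item all vertices of $Z$ are uncovered;
\item no vertex of $Z$ lies on an $\ell$-cycle whose other vertices avoid $Y$.
\end{enumerate}
If $\mu=\log n+c+o(1)$, the number of uncovered vertices is asymptotically Poisson with mean $e^{-c}$.
\end{lemma}

\begin{proof}
In both cases the expected number of forbidden cycles is $|Z|\mu+o(1)$. By \eqref{eq:overlap}, the expected number of pairs of them sharing an edge is $o(1)$. Apply the inequalities of Harris and Janson. The last assertion follows by the method of moments.
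\end{proof}

Let $\cR(\pi)$ be the random family containing each $\ell$-cycle of $K_n$ independently with probability $\pi$.

\begin{theorem}\label{thm:known}
Fix $\ell\ge3$ and $c\in\mathbb R$, and let $\ell\mid n$.
\begin{enumerate}[(i)]
\item {\rm(\cite[Theorem 1.6]{BHKMP})} There is $\delta>0$ such that, if $\mu=O(\log n)$, then $G(n,p)$ can be coupled with $\cR((1-n^{-\delta})p^\ell)$ so that whp it contains all of its cycles.
\item {\rm(A consequence of the hitting time theorem of \cite{Kahn}.)} The binomial random $\ell$-uniform hypergraph with expected degree $\log n+c+o(1)$ has a perfect matching with probability $e^{-e^{-c}}+o(1)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:factor}
Suppose that $\ell\mid n$.
\begin{enumerate}[(a)]
\item If $\ell$ and $c$ are fixed and $\mu=\log n+c+o(1)$, then whp $G(n,p)$ has an uncovered vertex or a $C_\ell$-factor.
\item If $\ell\le2\log^{1/10}n$ and $p=(1+\eps)p^*$, then whp $G(n,p)$ has a $C_\ell$-factor.
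\end{enumerate}
\end{lemma}

\begin{proof}
The two events in (a) are disjoint. By Lemma \ref{lem:uncovered} and Theorem \ref{thm:known}, their probabilities sum to $1-o(1)$. This proves (a), and letting $c\to\infty$ gives (b) for bounded $\ell$. So assume that $\ell\to\infty$. Put $\beta=1/(4\ell^3)$ and $\pi=\beta p^\ell/2$, so that
\[
\nu:=\pi n^{\ell-1}/2\ge(1+\eps/2)^\ell\max\{e^\ell,\log n\}.
\]

{\bf Step 1.} Coupling $\cR=\cR(\pi)$ inside $G(n,p)$. We follow Riordan's thinning argument \cite{Riordan}, keeping track of $\ell$. Let $\Gamma$ be the union of the cycles in $\cR$. Whp it has maximum degree at most $4\nu$. Also, whp no $t\le9\ell$ members of $\cR$ span fewer than $t(\ell-1)$ vertices, since the expected number of such families is at most $n^{-1}\sum_t(2\nu)^t(t\ell)^{t\ell}=o(1)$.

Assume both properties, and consider the incidence graph between vertices and members of $\cR$. Each ball of radius $2\ell$ in it contains at most one cycle. Otherwise a breadth-first tree and two further edges would give a connected subgraph with two cycles and at most $9\ell$ nodes, and its members would span too few vertices.

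Fix $f\in E(\Gamma)$. It follows that at most two members of $\cR$ contain $f$. Given any other $\ell$-cycle of $\Gamma$ through $f$, assign each of its edges to a member containing it. This yields a closed trail in the ball around an end of $f$, which must be the unique cycle there. So the $\ell$-cycle takes one of two arcs from each of at most $\ell$ specified members, and it takes the longer arc at most twice. Thus $f$ lies on at most $\ell^2+2$ cycles of length $\ell$ in $\Gamma$. Together with \eqref{eq:overlap}, this shows that whp
\begin{equation}\label{eq:Q}
\sum_{C\ni f}p^{|E(C)\setminus E(\Gamma)|}\le2\ell^2\qquad\text{for all }f\in E(\Gamma).
\end{equation}

List the $\ell$-cycles of $K_n$ as $C_1,C_2,\dots$. Let $A_j$ be the event that $C_j\subseteq G(n,p)$ and that an independent coin of bias $\beta$ shows heads. At step $j$, let $\pi_j$ be the probability of $A_j$ given the tests made so far. If $\pi_j\ge\pi$, test $A_j$ with probability $\pi/\pi_j$, and put $C_j$ in $\cR$ if the test is made and succeeds. If $\pi_j<\pi$, put $C_j$ in $\cR$ with probability $\pi$, and call this a failure if it happens. Then $\cR$ has the correct law.

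Before the first failure, we know that the union $\Gamma_j$ of the cycles chosen so far is present, and that certain events $A_i$ fail. Those $A_i$ for which $C_i$ shares no edge with $C_j$ are jointly independent of $A_j$. By Harris's inequality, their failure does not make any other $A_i$ more likely. Hence
\[
\pi_j\ge\beta p^\ell\Big(1-\beta\sum_i p^{|E(C_i)\setminus E(C_j\cup\Gamma_j)|}\Big),
\]
where the sum is over the $C_i$ sharing an edge with $C_j$. At the first failure we have $C_j\cup\Gamma_j\subseteq\Gamma$, so \eqref{eq:Q} would give $\pi_j\ge\pi$. Thus whp there is no failure.

{\bf Step 2.} Finding a factor in $\cR$. We use the minimal fragments of \cite{PP} and, as in \cite{KNP}, the fact that small sets are better spread than large ones. Let $m=n/\ell$ and $q=2n^{1-\ell}=\pi/\nu$, and define $\gamma$ by $(1-\gamma)^{-1}=1+\eps/4$. A uniformly random $C_\ell$-factor $M$ of $K_n$ contains $k$ given disjoint cycles with probability $(m)_k(2\ell)^k/(n)_{k\ell}$. This is always at most $(e^\ell q)^k$, and is at most $((1+\eps/4)^\ell q)^k$ if $k\le\gamma m$.

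Take independent copies $\cR_1,\cR_2\subseteq\cR$ of $\cR(\pi/2)$. Let $T(M)\subseteq M$ be a smallest set of the form $M'\setminus\cR_1$, where $M'\subseteq\cR_1\cup M$ is a factor. By minimality, every factor inside $Z=\cR_1\cup T(M)$ contains $T(M)$. So a given $Z$ arises from at most $\binom mk$ sets $T$ of size $k$. Moreover, $\Pr[\cR_1=Z\setminus T]\le(2/\pi)^k\Pr[\cR_1=Z]$. The expected number of distinct sets $T(M)$ of size $k$ is therefore at most $\binom mk(2/\pi)^k$, and
\[
\Pr[|T(M)|>\gamma m]\le\sum_{k>\gamma m}\binom mk\left(2e^\ell/\nu\right)^k=o(1).
\]
Thus whp $\cR_1$ is such that $|T(M)|\le\gamma m$ for at least half of the $M$. Conditioned on this, $T(M)$ is $2(1+\eps/4)^\ell q$-spread. By Theorem \ref{thm:spread}, whp $\cR_2$ contains some $T(M)$, and then $\cR$ contains a factor.
\end{proof}

\subsection{Skeletons}\label{sec:skel}
Fix integers $3\le g\le a=o(\log n)$ and $s\le n$, and put
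\[
Q=\lceil\log\log n\rceil,\qquad B=(a-g+Q^2)\log n\le\log^2n .
\]
Let $H\in\cH^g(s,2)$ be saturated. For $t\ge0$, let $\mathcal L_t$ be the set of $L>a$ such that $2^t$ occurs in the binary expansion of the number of $L$-cycles of $H$. Divide the cycles longer than $a$ into \emph{levels}, where level $t$ has $2^t$ cycles of each length in $\mathcal L_t$. Writing $x_t$ for the sum of the elements of $\mathcal L_t$, we have
\[
\sum_t2^tx_t\le n\qquad\text{and}\qquad|\mathcal L_t|\le\sqrt{2x_t}.
\]
Level $t$ is \emph{light} if $2^t<n/B^2$.

\begin{definition}
The \emph{skeleton} $F$ of $H$ is obtained by deleting edges as follows.
\begin{enumerate}[(S1)]
\item Delete all edges of the path component, if there is one.
\item For each cycle on a light level, write its length as $(a+1)y+r$ with $0\le r\le a$. Cut it into $r$ isolated vertices and, for each nonzero term $jQ^i$ of the base $Q$ expansion of $y$, one path on $(a+1)jQ^i$ vertices. These paths are called \emph{pieces}.
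\item Let $i_0$ be least with $Q^{i_0}>\log^8n$. Call a piece \emph{large} if $i\ge i_0$, and cut each large piece into paths on $(a+1)Q^{i_0}$ vertices.
\end{enumerate}
The vertices of degree at most one in $F$ are \emph{marked}. A \emph{placement} of $F$ is an injection from its marked vertices to $[n]$.
\end{definition}

We fix one labeled copy of each skeleton. Its components are isolated vertices, cycles of length at least $g$, and paths of length at least $a$.

There are $e^{O(B)}$ skeletons. Indeed, an integer $x$ has at most $e^{3\sqrt x}$ partitions and $x_t\le n/2^t$, so there are $e^{O(B)}$ choices for the levels that are not light. The other components have $O(a-g+Q^2)$ isomorphism types, each occurring at most $n$ times.

Each skeleton has $o(n)$ marked vertices. Indeed, (S2) marks at most $\lambda:=a+2(\log_Qn+1)=o(\log n)$ vertices on each cycle, and therefore at most
\begin{equation}\label{eq:level}
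\lambda2^t\sqrt{2x_t}\le\lambda\sqrt{2^{t+1}n}
\end{equation}
on level $t$. These bounds sum to $O(\lambda n/B)$ over the light levels. Steps (S1) and (S3) mark $O(n/\log^8n)$ more.

\begin{lemma}[Skeleton Lemma]\label{lem:skel}
Fix $c>0$. Suppose that either $\rho=n^{-10}$ and $k\ge c\log n$, or $\rho=1/2$ and $k\ge\log^3n$. For each skeleton, declare at most a $\rho$-fraction of its placements to be \emph{bad}. Then whp $D_k$ has the following property. Every saturated $H\in\cH^g(s,2)$ is isomorphic to $F\cup J$, where $F$ is its skeleton and $J$ is a graph on the marked vertices such that $\psi(J)\subseteq D_k$ for some placement $\psi$ that is not bad.
\end{lemma}

\begin{proof}
{\bf Step 1.} Stages and histories. We restore the deleted edges in stages. Each light level has a stage, which restores the edges deleted from it in (S2). These stages come in decreasing order of $t$. One \emph{special} stage restores the edges deleted in (S1) and (S3). It comes right after the levels with $2^t\ge n/\log^8n$, whose cycles have length at most $\log^8n$ and hence have no large pieces.

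There are fewer than $2\log n$ stages. Stage $i$ restores a linear forest $J_i$, and the sets $V(J_i)$ partition the marked vertices. (A one-vertex path component belongs to the special stage.)

The \emph{history} of a stage consists of its number, $F$, and the sets $\mathcal L_t$ of the stages up to and including it. From the special stage on, it also records the order of the path component and the number of large pieces of each order. There are at most $e^{\log^3n}$ possibilities for this record. We always build from the first available paths and isolated vertices of $F$, so that the history of stage $i$ determines $J_1,\dots,J_i$.

Give a history the weight
\[
w=\Big\lceil CB+4\sum_t\sqrt{x_t}+\chi\log^3n\Big\rceil .
\]
Here the sum is over the levels it records, $\chi$ is $0$ before the special stage and $1$ from then on, and $C$ is a large constant. Since $\sum_{x\ge0}e^{3\sqrt x}e^{-4\sqrt x}\le3$,
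\begin{equation}\label{eq:kraft}
\sum_{\text{histories}}e^{-w}\le2\log n\cdot3^{2\log n}e^{O(B)-CB}=o(1).
\end{equation}
On the other hand, for each $H$, the weights $w_i$ of its stages satisfy
\begin{equation}\label{eq:cost}
\sum_iv(J_i)\,w_i=O(\lambda n)=o(n\log n).
\end{equation}
To see this, note that the special stage contributes $O(n/\log^8n)\cdot O(\log^4n)$. By \eqref{eq:level}, the terms $CB$ and $\chi\log^3n$ of the other stages contribute $O(\lambda n)$. With $y_t=2^tx_t$, what remains is $O(\lambda)$ times
\[
\sum_{t\le t'}2^t\sqrt{x_tx_{t'}}=\sum_{t\le t'}2^{(t-t')/2}\sqrt{y_ty_{t'}}=O\Big(\sum_ty_t\Big)=O(n).
\]

{\bf Step 2.} The procedure. Extend all lists to infinite ones. Put $\xi=\rho^{-1/(2\log n)}$. Let $R=2$ if $\rho=n^{-10}$, and $R=\lceil\log^2n\rceil$ if $\rho=1/2$. In both cases $eR\,\xi^{1-R}\le1/e$.

Given $H$, we define $\psi$ stage by stage, reading each list from its beginning. At stage $i$ we make $Rw_i$ \emph{trials}. A trial places the paths of $J_i$ in turn. The first vertex of a path goes to a uniformly random unoccupied vertex. Each later vertex goes to the first unoccupied entry in the unread part of the list of its predecessor's image. Here ``occupied'' refers to the earlier stages and the current trial only. We use the same auxiliary randomness for all $H$, so the run up to a given stage depends on $H$ only through the history.

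A trial is \emph{successful} if at most a $\xi^i\rho$-fraction of the placements extending it are bad. We accept a successful trial that read no entry beyond position $k$ in any list, and stop if there is none. If we never stop, then $\psi(\bigcup_iJ_i)\subseteq D_k$. Also $\psi$ is not bad, since $\xi^i\rho<1$ at the last stage. By \eqref{eq:kraft}, it suffices to show that we stop at a given history of weight $w$ with probability at most $2e^{-w}$.

{\bf Step 3.} The probability of stopping. Given the past, a trial is a uniformly random extension of the current partial placement. By Markov's inequality it fails with probability at most $1/\xi$. So the probability of fewer than $w$ successes is at most $\binom{Rw}{w}\xi^{-(R-1)w}\le e^{-w}$.

It remains to bound the probability that at least $w$ entries beyond position $k$ have been read by the end of this stage. In that case, for some set $X$ of $b\ge1$ vertices, at least $y=kb+w$ entries have been read from the lists of $X$.

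Call the search for one unoccupied entry a \emph{visit}. By \eqref{eq:cost}, the number $T$ of visits is $o(Rn\log n)=o(kn)$. Each visit is to a list of $X$ with conditional probability at most $2b/n$. For any fixed $\eta>0$, each entry read is occupied with conditional probability at most $\eta$. The first $y$ entries read from $X$ belong to some $r$ visits. Specifying these visits and how many of the entries each one reads, we bound the probability by
\[
\sum_r\binom Tr2^y(2b/n)^r\eta^{y-r}\le(2\eta)^ye^{2bT/(\eta n)}.
\]
Summing over $X$ gives $(2\eta)^w\sum_{b\ge1}\big(n(2\eta)^ke^{o(k)}\big)^b$. This is at most $e^{-w}$ if $\eta$ is small in terms of $c$.
\end{proof}

\subsection{From factors to universality when the girth is small}

\begin{lemma}\label{lem:complete}
Let $3\le g\le2\log^{1/10}n$, let $\cT$ be a family of at least $0.9\binom ns$ subsets of $[n]$ of size $s$, and let $np\ge\max\{s^{1/g},n^{1/(g+1)}\}\log^6n$. Each of the following holds with probability at least $1-n^{-\log n}$.
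\begin{enumerate}[(a)]
\item Every graph in $\cH^g(s,2)$ has a copy in $G(n,p)$ with vertex set in $\cT$.
\item If $s<n$ and $g\nmid s+1$, and we add a new vertex $z$ joined to each vertex with probability $p$, then every graph in $\cH^g(s+1,2)$ has a copy on $T\cup\{z\}$ for some $T\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume equality in the bound on $p$. By independent repetition, it suffices to prove that the statements hold whp at density $p'=p/\lceil\log^2n\rceil$. By Lemma \ref{lem:lists}, we may work with $G\sim G(n,p'/2)$ and an independent $D_k$, where $k=\lceil\log^3n\rceil$. We use skeletons with $a=3g$.

(a) Call a placement of $F$ bad if it does not extend to an embedding of $F$ in $G$ with image in $\cT$. Fix a placement and let $\phi:V(F)\to[n]$ be a uniformly random injective extension. We claim that $\phi(E(F))$ is $q$-spread with $q=O(\max\{s^{1/g},n^{1/(g+1)}\}/n)$.

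Cut a possible subset $S$ at the images of the placed vertices, and consider a resulting path or cycle with $j$ edges. If it has no placed vertex, it has $O(s)$ possible preimages. It then has $j+1$ vertices, unless it is a cycle, in which case $j\ge g$. If it has a placed vertex, it has at most two preimages. It then has $j$ unplaced vertices, unless both ends are placed, in which case it has $j-1$ and $j\ge g+1$. Any $r$ unplaced vertices receive prescribed images with probability at most $(3/n)^r$. Multiplying over the parts proves the claim.

For at least $80\%$ of the placements, the image of $\phi$ lies in $\cT$ with probability at least $1/2$. Conditioning on this event and applying Theorem \ref{thm:spread}, we see that each such placement is bad with probability at most $e^{-\log^3n}$. There are $e^{O(\log^2n)}$ skeletons. So, by Markov's inequality, whp at most half the placements of each are bad. Now apply Lemma \ref{lem:skel}.

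(b) Argue in the same way, but also send to $z$ a vertex of a cycle of $F$ longer than $g$, or a middle vertex of a nontrivial path of $F$. Treat this vertex as placed in the spread calculation. Parts with both ends placed still have at least $g+1$ edges. Only one saturated graph has no such vertex in its skeleton, namely the union of $g$-cycles and one short path. For this graph, send an end of the path to $z$ and apply Theorem \ref{thm:spread} directly.
\end{proof}

For $\ell\le\log^{1/10}n$, put
\[
s_0=\lfloor n/\log^{9\ell}n\rfloor,\qquad p_2=n^{1/\ell-1}/\log^2n .
\]
Given a graph $G'$, let $s\in[s_0,s_0+\ell)$ be congruent to $v(G')$ modulo $\ell$. Call $G'$ \emph{flexible} if $G'-T$ has a $C_\ell$-factor for at least $90\%$ of the sets $T$ of $s$ vertices.

\begin{lemma}\label{lem:flex}
Let $\ell\le\log^{1/10}n$, let $K$ be a constant, and let $G_1$ be a graph on $[n]$. Whp $G_2\sim G(n,p_2)$ has the following property. Suppose that $G\supseteq G_1\cup G_2$, that $|Y|\le K$, and that $G_1-Y$ is flexible. Suppose also that either $G[Y]$ has a $C_\ell$-factor (as when $Y=\emptyset$), or $\ell\nmid n$ and $G[Y]-z$ has one for some $z\in Y$. Then $G$ is $\cH^\ell(n,2)$-universal.
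\end{lemma}

\begin{proof}
For each $Y$ such that $G_1-Y$ is flexible, fix a factor of one graph $G_1-Y-T$. List the cycles of the given factor in $G[Y]$, followed by the cycles of this fixed factor. They cover all but $s'$ vertices, where $s'=s$ in the first alternative and $s'=s+1$ in the second. Let $H\in\cH^\ell(n,2)$ have exactly $j$ cycles of length $\ell$, and put $N=n-j\ell$.

If $N\ge s'$, use the first $j$ listed cycles. The rest of $H$ lies in $\cH^{\ell+1}(N,2)$, and $Np_2\ge n^{1/(\ell+1)}\log^6n$. So Lemma \ref{lem:complete}(a), with $g=\ell+1$, embeds it in $G_2$ on the remaining $N$ vertices.

If $N<s'$, then $H$ consists of $\ell$-cycles and a graph in $\cH^\ell(s',2)$. Embed the latter in $G_2$ by Lemma \ref{lem:complete}(a) or (b), with $g=\ell$ and with $\cT$ the family of sets $T$ for which $G_1-Y-T$ has a factor. The other vertices are then covered by disjoint $\ell$-cycles.

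In total we have used $n^{O(1)}$ instances of Lemma \ref{lem:complete}, all determined by $G_1$. A union bound finishes the proof.
\end{proof}

\subsection{Connecting pairs of vertices with disjoint paths}\label{sec:connstate}
In this subsection and in the appendices,
\begin{equation}\label{eq:range}
\log^{1/10}n\le\ell\le\ell_1:=\left\lceil\frac{2\log n}{\log\log n}\right\rceil,\qquad p=(1+\eps)p^*.
\end{equation}
Thus $d=(1+\eps)\max\{e\,n^{1/\ell},\log n\}$, so $\ell\le d=n^{o(1)}$ and $d^{2\ell}\le n^5$. For suitable positive constants $c_0=c_0(\eps)$ and $C_1$, call a graph on $[n]$ \emph{typical} if:
\begin{enumerate}[(P1)]
\item all degrees lie between $2c_0d$ and $10d$;
\item $\big|e(X,Y)-p|X||Y|\big|\le C_1\sqrt{d|X||Y|}$ for all disjoint $X,Y$;
\item an end of a path of length at most $2\ell$ has at most $10$ neighbors on that path.
\end{enumerate}
Whp $G(n,p)$ is typical. Property (P1) follows from Chernoff's inequality, and (P2) is standard \cite{FO,KS}. The expected number of violations of (P3) is at most $nd^{2\ell}(2\ell)^{11}p^{10}=o(1)$.

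A \emph{task} consists of a set $V_0$ of $n-o(n)$ vertices, pairs $(x_i,y_i)_{i=1}^m$ of vertices outside $V_0$, and integers $\ell\le L_i<2\ell$ with $\sum_i(L_i-1)=|V_0|$. We allow $x_i=y_i$, but no vertex may occur more than twice among the $x_i$ and $y_i$. A \emph{solution} is a family of $x_i$--$y_i$ paths (cycles, when $x_i=y_i$) of lengths $L_i$ whose interiors partition $V_0$.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
There is $c_1=c_1(\eps)>0$ such that the following holds. Assume \eqref{eq:range}, fix a task, and let $G_1\sim G(n,p)$ and $G_2\sim G(n,\eps p)$ be independent. The probability that $G_1$ is typical, every vertex has at least $c_0d$ $G_1$-neighbors in $V_0$, and $G_1\cup G_2$ contains no solution is at most $\exp(-\log^{1+c_1}n)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We pass to subsequences whenever we divide into cases.

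{\bf The lower bound.} Let $p=(1-\eps)p^*$ and $m=\lfloor n/\ell\rfloor$. If the third term in $p^*$ is the largest, whp there is an isolated vertex, so there is no Hamilton cycle and no $C_\ell$-factor.

If the first term is the largest, then $\ell\le\log(2\log n)$ and $\mu\le(1-\eps)\log n$. By Lemma \ref{lem:uncovered} and Chebyshev's inequality, whp at least $n^\eps/2>\ell$ vertices are uncovered.

If the second term is the largest, then $\log\log n\le\ell\le\log n$. The expected number of families of $m$ disjoint $\ell$-cycles is at most
\[
\frac{n!\,p^{m\ell}}{m!\,(2\ell)^m}\le e^{o(n)}\left(\frac{2(d/e)^\ell}{n}\right)^m=e^{o(n)}\left(2(1-\eps)^\ell\right)^m=o(1).
\]
In the last two cases, whp there is no family of $m$ disjoint $\ell$-cycles. This proves both lower bounds. It remains to prove universality at density $(1+O(\eps))p^*$.

{\bf Small girth.} Let $\ell\le\log^{1/10}n$ and $G_1\sim G(n,(1+\eps)p^*)$. For each fixed set $T$ of the size in the definition of flexibility, $G_1-T$ whp has a $C_\ell$-factor by Lemma \ref{lem:factor}(b). By Markov's inequality, $G_1$ is whp flexible. Since $p_2=o(p^*)$, Lemma \ref{lem:flex} with $Y=\emptyset$ completes this case.

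{\bf Large girth.} For $\ell\ge\ell_1$ we have $p^*(n,\ell)=p^*(n,\ell_1)$ and $\cH^\ell(n,2)\subseteq\cH^{\ell_1}(n,2)$. So we may assume \eqref{eq:range}. By Lemma \ref{lem:lists}, it suffices to work in the union of independent graphs $G_1\sim G(n,p)$, $G_2\sim G(n,\eps p)$ and $D_k$, where $k=\Omega(\log n)$. We use skeletons with $g=a=\ell$ and $s=n$. There are $\exp(O(Q^2\log n))$ of them.

{\bf Phase 1.} Embedding the skeletons. Call a placement of $F$ bad if it does not extend to an embedding of $F$ in $G_1\cup G_2$. Every nontrivial component of $F$ has at least $\ell$ edges. So we can enlarge the set of marked vertices to a set $X$ of size $o(n)$ which cuts these components into arcs with lengths in $[\ell,2\ell)$. An injection $\psi:X\to[n]$ defines a task with $V_0=[n]\setminus\psi(X)$, and a solution extends $\psi$ to an embedding of $F$.

By Markov's inequality and a union bound over $F$, whp for every $F$ the event in Lemma \ref{lem:conn} occurs for at most an $n^{-11}$-fraction of the injections $\psi$. Also, whp $G_1$ is typical. In that case, a vertex of degree $D\ge2c_0d$ has half of its neighbors in $\psi(X)$ for at most a fraction $2^D(|X|/n)^{D/2}=n^{-\omega(1)}$ of the $\psi$. Hence whp at most an $n^{-10}$-fraction of the placements of each skeleton are bad.

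{\bf Phase 2.} Closing the cycles. Expose $D_k$. By Lemma \ref{lem:skel}, whp every saturated $H$ is isomorphic to some $F\cup J$ with a placement that embeds $J$ in $D_k$ and extends to an embedding of $F$ in $G_1\cup G_2$. This gives a copy of $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

\begin{proof}
Generate the process by giving the edges of $K_n$ independent uniform labels in $[0,1]$. Fix a large constant $c$. Define $p_1$ and $p_+$ by $\mu(p_1)=\log n-c$ and $\mu(p_+)=\log n+c$, and define $p_-$ by $1-p_-=(1-p_1)(1-p_2)$. Let $G_1\subseteq G_-\subseteq G_+$ be the corresponding graphs. Then $\mu(p_-)=\log n-c+o(1)$, and we may write $G_-=G_1\cup G_2$ with $G_2\sim G(n,p_2)$ independent of $G_1$.

Let $G$ be the graph at time $\tau$, and let $Z$ be the set of uncovered vertices of $G_1$. By Lemma \ref{lem:uncovered}, choosing $c$ and then $K$ large makes the probability that $G_-\subsetneq G\subseteq G_+$ and $|Z|\le K$ as close to $1$ as we wish. It suffices to work on this event.

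A \emph{configuration} consists of distinct vertices $z_1,\dots,z_k\in Z$, where $k\le K$, and disjoint $\ell$-cycles $C_1,\dots,C_{k'}$ of $G_+$, where $k'\le k$, such that $C_i$ contains $z_i$ and no other $z_j$. Write $Y$ for the set of all its vertices. We claim that whp the following hold.
\begin{enumerate}[(i)]
\item No two vertices of $Z$ lie on equal or intersecting $\ell$-cycles of $G_+$, or are within distance $\ell-2$ in $G_+$.
\item For every configuration, each uncovered vertex of $G_1-Y$ belongs to $Z$.
\item For every configuration, if $G_1-Y$ has no uncovered vertex then it is flexible.
\end{enumerate}

For (i), by \eqref{eq:overlap} the expected number of such pairs of cycles and such paths in $G_+$ is $O(n\log^2n+n(np_+)^{\ell-2})=o(n^2)$. Given that one is present, two specified vertices on it lie in $Z$ with probability $O(n^{-2})$, by Harris's inequality and Lemma \ref{lem:uncovered}.

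For (ii), a violating vertex $u$ lies on an $\ell$-cycle $C$ of $G_+$ meeting $Y$. Ignoring the condition $z_i\in Z$, the expected number of choices for the $z_i$, the $C_i$, $C$ and $u$ is at most $n^k\log^{O(1)}n$, by \eqref{eq:overlap}. In addition, none of $z_1,\dots,z_k,u$ lies on an $\ell$-cycle of $G_1$ whose other vertices avoid $Y\cup\{u\}$. As before, this has conditional probability $O(n^{-k-1})$.

For (iii), fix one of the $O(n^{k+k'(\ell-1)})$ possible configurations in $K_n$, and put $G'=G_1-Y$. Let $\mathcal E$ be the event that $G'$ has no uncovered vertex but is not flexible. For a fixed set $T$ of the relevant size $s$, symmetry and Markov's inequality give
\[
\Pr[\mathcal E]\le10\Pr[G'\text{ has no uncovered vertex and }G'-T\text{ has no factor}].
\]
The expected number of vertices that are uncovered in $G'-T$ but lie on an $\ell$-cycle meeting $T$ is $O(s\log n/n)=o(1)$, again by Harris's inequality. So Lemma \ref{lem:factor}(a), applied to $G'-T$, gives $\Pr[\mathcal E]=o(1)$.

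Let $\mathcal U$ be the event that no $z_i$ lies on an $\ell$-cycle of $G_1$ whose other vertices avoid $Y$. Then $\Pr[\mathcal U\mid G']=f(G')^k$, where $f(G')$ is the corresponding probability for one new vertex. Lemma \ref{lem:uncovered}, applied with $2k$ new vertices, gives $\mathbb E f(G')^{2k}=O(n^{-2k})$. By Cauchy--Schwarz, $\Pr[\mathcal U\cap\mathcal E]=o(n^{-k})$.

Independently of this event, each $C_i$ lies in $G_+$ but not in $G_1$ with probability $p_+^\ell-p_1^\ell=4c\,n^{1-\ell}$. Summing over configurations proves (iii).

Now choose an $\ell$-cycle of $G$ through each vertex of $Z$ that has one. At most one vertex is left over, and none if $\ell\mid n$. By (i) we obtain a configuration with $Z\subseteq Y$. By (ii) and (iii), $G_1-Y$ is flexible. Lemma \ref{lem:flex} shows that $G$ is universal.

Just before time $\tau$, there is no $C_\ell$-factor if $\ell\mid n$. If $\ell\nmid n$, two vertices of $Z$ are still uncovered. Consider the graph consisting of $\lfloor n/\ell\rfloor$ disjoint $\ell$-cycles and a path on the remaining vertices. In any copy, both uncovered vertices lie on the path, contrary to (i). This proves the hitting time statement, and the limit law follows from Lemma \ref{lem:uncovered}.
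\end{proof}

\appendix

\section{Preparatory Lemmas}\label{sec:prep}
We keep the setting of Section \ref{sec:connstate} and put
\[
\sigma=\ell^{-1/25},\qquad\delta=\sigma^4,\qquad h=\lceil\sigma\ell\rceil,\qquad\theta=(1+\eps/2)e/d .
\]
Note that $\delta\ell\to\infty$ and $\delta^5d\to\infty$.

Let $F$ be a labeled linear forest on $v=n-o(n)$ vertices whose paths have lengths in $[\ell/2,2\ell]$. Let $U\subseteq[n]$ have size $u=v+\lceil\delta n\rceil$. The expected number of embeddings of $F$ in $G_1[U]$ is $E:=(u)_vp^{e(F)}$.

\subsection{Counting Path Systems}

\begin{lemma}\label{lem:count}
If $G_1$ is typical, then $F$ has at least $2e^{-4\delta n}E$ embeddings in $G_1[U]$.
\end{lemma}

\begin{proof}
Embed the paths in turn. Let $R$ be the unused part of $U$, of size $r\ge\delta n$. Repeatedly delete from $G_1[R]$ vertices of degree less than $(1-2\delta)pr$. If a set $X$ of $\lceil\delta r\rceil$ vertices were deleted, then $e(X,R\setminus X)$ would fall short of $p|X||R\setminus X|$ by at least $\delta pr|X|/2$. As $\delta^5d\to\infty$, this contradicts (P2).

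So at least $r/2$ vertices survive. By (P3), the next path, of length $j$ say, has at least $\frac r2((1-3\delta)pr)^j$ embeddings among them. The product of these bounds is at least $2^{-2n/\ell}(1-3\delta)^nE\ge2e^{-4\delta n}E$.
\end{proof}

For a set $J$ of ends of paths of $F$, let
\[
\Lambda(J)=\prod_P\big(1+n\theta^{e(P)}\big),
\]
where $P$ ranges over the paths with both ends in $J$. An embedding $\phi$ of $F$ in $G_1[U]$ is \emph{crowded} if, for some $J$, more than $e^{7\delta n}En^{-|J|}\Lambda(J)$ embeddings agree with $\phi$ on $J$. Call $U$ \emph{good} if at most $e^{-4\delta n}E$ embeddings are crowded.

\begin{lemma}\label{lem:good}
A fixed set $U$ is good with probability at least $1-e^{-2\delta n}$.
\end{lemma}

\begin{proof}
Fix $J$ and an injection $\phi:V(F)\to U$. Let $\phi'$ be a uniformly random injection agreeing with $\phi$ on $J$. Consider a set $I$ of edges of $\phi(F)$, viewed as a union of disjoint nontrivial paths. Suppose that $b$ of these avoid $\phi(J)$ and that $c$ have both ends in $\phi(J)$.

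If $I\subseteq\phi'(F)$, the preimage of a path meeting $\phi(J)$ is forced, and each other path has at most $2n$ possible preimages. A choice of preimages prescribes $\phi'$ on $|I|+b-c$ vertices outside $J$. Since $u-|J|=n-o(n)$,
\[
p^{-|I|}\Pr[I\subseteq\phi'(F)]\le p^{-|I|}(2n)^b\left(\frac e{u-|J|}\right)^{|I|+b-c}\le6^bn^c\theta^{|I|}.
\]
The forest has at most $n$ subpaths of each length. So the sum over $I$ is at most
\[
\Lambda(J)\prod_{j\ge1}(1+6\theta^j)^n=\Lambda(J)e^{O(n/d)}.
\]

There are $(u)_v/(u)_{|J|}$ choices of $\phi'$, and $|J|\le4n/\ell$. Thus, given $\phi(F)\subseteq G_1$, the expected number of embeddings agreeing with $\phi$ on $J$ is at most $e^{O(n/\ell)}En^{-|J|}\Lambda(J)$. By Markov's inequality and a union bound over the at most $2^{4n/\ell}$ sets $J$, the expected number of crowded embeddings is at most $e^{-6\delta n}E$. Apply Markov's inequality once more.
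\end{proof}

\subsection{Spreading the Endpoints}
The next proof conditions on a maximal set that violates spreadness, a device familiar from work on sunflowers \cite{ALWZ}.

\begin{lemma}\label{lem:ends}
Suppose that $G_1$ is typical and $U$ is good. Then there are a set of $o(\sigma^2n/\ell)$ \emph{exceptional} paths of $F$ and a random embedding $\phi$ of $F$ in $G_1[U]$, with $\phi(V(F))$ constant, such that
\begin{equation}\label{eq:ends}
\Pr[\phi|_J=\psi]\le(e^h/n)^{|J|}\Lambda(J)
\end{equation}
for every set $J$ of ends of non-exceptional paths and every map $\psi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}, at least $e^{-4\delta n}E$ embeddings are not crowded. There are $\binom uv=e^{O(\delta\log(1/\delta)n)}$ possible images. Choose $\phi$ uniformly among the uncrowded embeddings with the most popular image. For all $J$ and $\psi$,
\[
\Pr[\phi|_J=\psi]\le e^{o(\sigma^3n)}n^{-|J|}\Lambda(J).
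\]
Let $J_0$ be a maximal set, possibly empty, for which some $\psi_0$ satisfies $\Pr[\phi|_{J_0}=\psi_0]\ge(e^h/n)^{|J_0|}\Lambda(J_0)$. Then $h|J_0|=o(\sigma^3n)$. Declare the paths meeting $J_0$ exceptional, and condition on $\phi|_{J_0}=\psi_0$. If $J$ avoids these paths, then $\Lambda(J\cup J_0)=\Lambda(J)\Lambda(J_0)$, so maximality gives \eqref{eq:ends}.
\end{proof}

\section{Proof of the Connecting Lemma}\label{sec:conn}
Fix a task. Outside an event of probability at most $e^{-\delta n}$, we shall construct, for each typical $G_1$ satisfying the degree condition, a well spread random set $A$ of pairs such that $G_1\cup A$ always contains a solution. Theorem \ref{thm:spread} then finds a value of $A$ in $G_2$.

Let $\kappa>0$ be a sufficiently small constant depending on $\eps$. The constants implicit in $O$, $\Omega$ and $\Theta$ below do not depend on $\kappa$. The letter $C$ denotes constants that may.

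\subsection{Connectors}
Write $L_i=j_i+r_i$, where $h\mid j_i$ and $h\le r_i<2h$. Put
\[
M=\sum_i(r_i-2)=\Theta(\sigma n).
\]
Let $F$ consist of paths of lengths $j_1,\dots,j_m$, together with $\lceil\kappa^2\sigma^2n/\ell\rceil$ spare paths of each length in $[\ell/2,2\ell]$ divisible by $h$. The spare paths have $M_2=\Theta(\kappa^2M)$ vertices in total, and $v(F)=|V_0|-M+M_2$.

Given a good set $U\subseteq V_0$, take $\phi$ from Lemma \ref{lem:ends}. Because of the spare paths, we can fix distinct non-exceptional paths $P_1,\dots,P_m$ of $F$ with lengths $j_1,\dots,j_m$. The $i$th path of the solution will consist of $\phi(P_i)$ and two \emph{connectors}, of lengths $\lfloor r_i/2\rfloor$ and $\lceil r_i/2\rceil$. These lead from the \emph{roots} $x_i$ and $y_i$ to the two ends of $\phi(P_i)$. The interiors of the connectors must partition the $M$ vertices of $V_0\setminus\bigcup_i\phi(V(P_i))$.

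Since $d\ge(1+\eps)e\,n^{1/\ell}$, we have $n\theta^\ell\le e^{-\eps\ell/4}$. Therefore
\begin{equation}\label{eq:Lambda}
1+n\theta^{j_i}\le1+e^{-\eps\ell/4}d^{r_i}.
\end{equation}

In both cases below, the connectors are built as follows. Each connector has two \emph{terminal} vertices, determined by $\phi$, and between them a sequence of $\Theta(h)$ \emph{slots}, which does not depend on $\phi$. The vertices still to be used are partitioned, depending on $\phi$, into oriented paths of $G_1$ called \emph{beads}. There are at most three kinds of beads and slots. Each kind has at least $M/C$ beads, and equally many slots.

Assign the beads to the slots of their kind by independent uniform bijections. The pairs joining consecutive terminals and beads are \emph{links}, and $A$ is the set of all links.

Fix a set $S$ of $k$ pairs with $\Pr[S\subseteq A]>0$. Let $\cC$ be the random set of connectors all of whose links lie in $S$. For any fixed set $\cC_0$ of $f$ connectors,
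\begin{equation}\label{eq:beads}
\Pr[S\subseteq A,\ \cC=\cC_0\mid\phi]\le(C/M)^kn^f .
\end{equation}
To see this, contract the beads and cut $S$ at the terminals. For the event to be possible, the result must be a union of paths, exactly $f$ of which join two terminals. Suppose that $b$ of the paths have no terminal. Then the paths contain $k+b-f$ beads in total. A path with a terminal can be located among the slots in at most two ways, and any other path in at most $2M$ ways. Each choice of locations has probability at most $(C/M)^{k+b-f}$. This proves \eqref{eq:beads}.

Let $J$ be the set of ends of the $P_i$ to which the connectors of $\cC$ lead. Then $|J|=|\cC|=O(k/h)$. Let $N(S)$ be the number of values of $(\cC,\phi|_J)$ that can occur together with $S\subseteq A$. Multiplying \eqref{eq:ends} by \eqref{eq:beads} and summing over these values gives
\begin{equation}\label{eq:spread}
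\Pr[S\subseteq A]\le N(S)\,(C/M)^k\max\Lambda(J),
\end{equation}
where the maximum is over the same values.

\subsection{The Case $d\ge\log^2n$}
Fix any $U\subseteq V_0$ of size $u$ in advance. By Lemma \ref{lem:good}, we may assume that it is good. The terminals are the roots and the ends of the $\phi(P_i)$, and the beads are the $M$ remaining vertices of $V_0$.

A pair in $S$ can be the first link of at most four connectors. Once the first link of a connector in $\cC$ is known, following $S$ determines the whole connector, and hence the value of $\phi$ at its far end. So $N(S)\le5^k$.

If both ends of $P_i$ lie in $J$, its two connectors contribute $r_i$ pairs to $S$. Thus \eqref{eq:Lambda} gives $\Lambda(J)\le(1+de^{-\eps/(9\sigma)})^k$. By \eqref{eq:spread}, $A$ is $q$-spread with
\[
q=\frac{C\big(1+de^{-\eps/(9\sigma)}\big)}{\sigma n}.
\]
Since $\log^{-1/25}n\le\sigma\le\log^{-1/250}n$ and $d\ge\log^2n$, we have $\eps p\ge C_0q\log^{3/2}n$. Theorem \ref{thm:spread} completes this case.

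\subsection{The Case $d<\log^2n$}
Now $r_i\log d=o(\ell)$, so \eqref{eq:Lambda} gives $\Lambda(J)\le2^k$. However, $d$ may be of order $\log n$, so we need $q=o(1/n)$. To achieve this, we confine the links to a small random vertex set and keep the components of $A$ short. Write $\Delta=10d$.

{\bf Step 1.} A random set for the links. Put $\gamma=(1-\kappa)M/|V_0|=\Theta(\sigma)$, and let $W$ contain each vertex of $V_0$ independently with probability $\gamma$. With probability at least $1-2e^{-2\delta^2n}$, the size of $W$ is within $\delta n$ of $(1-\kappa)M$. In that case
\[
M_1:=|V_0\setminus W|-v(F)=M-M_2-|W|\in[\kappa M/2,\kappa M],
\]
and we let $U(W)$ consist of the first $u$ vertices of $V_0\setminus W$.

By Lemma \ref{lem:good} and Markov's inequality, with probability at least $1-e^{-\delta n}$ the graph $G_1$ satisfies
\[
\Pr\nolimits_W[U(W)\text{ is defined but not good}]\le e^{-\delta n}.
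\]
Fix such a $G_1$ which is typical and satisfies the degree condition of Lemma \ref{lem:conn}.

Let $\mathcal D_x$ be the increasing event that the vertex $x$ has at least $c_0\gamma d/2$ neighbors in $W$, and let $\mathcal D=\bigcap_x\mathcal D_x$. By Chernoff's inequality, each $\mathcal D_x$ fails with probability at most $\beta:=e^{-\sqrt{\log n}}$. Harris's inequality gives $\Pr[\mathcal D]\ge(1-\beta)^n$.

For a vertex set $X$, let $\mathcal D'$ be the intersection of the $\mathcal D_x$ over the vertices $x$ with no neighbor in $X$. This event is independent of $\{X\subseteq W\}$, and Harris's inequality gives $\Pr[\mathcal D]\ge\Pr[\mathcal D'](1-\beta)^{\Delta|X|}$. Hence
\[
\Pr[X\subseteq W\mid\mathcal D]\le\gamma^{|X|}(1-\beta)^{-\Delta|X|}.
\]
Since $\beta=o(\delta^2)$, given $\mathcal D$ the set $U(W)$ is whp defined and good. From now on, condition $W$ on this event and on $\mathcal D$. Then
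\begin{equation}\label{eq:W}
\Pr[X\subseteq W]\le(3\gamma)^{|X|}\qquad\text{for all }X.
\end{equation}

{\bf Step 2.} Beads and terminals. Fix $W$, and take $\phi$ and the $P_i$ for $U=U(W)$. By the Local Lemma, there is a partition $W=W_1\cup W_2$ in which every vertex has at least $c_0\gamma d/6$ neighbors in each part.

For $j=1,2$, any set of at most $\kappa M$ vertices outside $W$ can be given two private neighbors each in $W_j$. Otherwise Hall's theorem gives a subset $X$ with fewer than $2|X|$ neighbors in $W_j$, and (P2) yields
\[
c_0\gamma d/6\le2p|X|+C_1\sqrt{2d}\le(3\kappa+o(1))\gamma d.
\]
This is false for small $\kappa$.

The set $V_0\setminus(W\cup\phi(V(F)))$ has $M_1$ vertices and does not depend on $\phi$. Give each of them two private neighbors in $W_1$, once and for all. We call the resulting three-vertex paths \emph{fixed cherries}.

For each value of $\phi$, choose private neighbors in $W_2$ for the roots, for the ends of the $\phi(P_i)$, and for the $M_2$ vertices of $\phi(V(F))$ outside the $\phi(P_i)$. The last of these become the centers of \emph{variable cherries}. Each connector starts with an edge of $G_1$ from its root to a private neighbor. It finishes with an edge of $G_1$ from a private neighbor of the relevant end of $\phi(P_i)$ to that end. These two neighbors are its terminals. The unused vertices of $W$, of which there are at least $M/2$, are \emph{single} beads. This defines the three kinds of beads.

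Distribute the slots for each kind of cherry as evenly as possible among the $2m$ connectors, and fill the remaining length with single slots. Each connector receives $\Theta(\kappa h)$ fixed cherries and $O(\kappa^2h)$ variable cherries. Order its slots so that $O(1/\kappa)$ single slots occur consecutively. Then $A$ is a linear forest inside $W$ whose components have $O(1/\kappa)$ edges. Consequently, every $S\subseteq A$ with $k$ pairs satisfies
\begin{equation}\label{eq:vertices}
V(S)\subseteq W\qquad\text{and}\qquad|V(S)|\ge(1+\Omega(\kappa))k .
\end{equation}

{\bf Step 3.} The spread of $A$. We bound $N(S)$ for fixed $W$. There are at most $2^k$ choices for the set of first links of the connectors in $\cC$. For each first link there are at most $4\Delta$ choices of the terminal and the connector, because the terminal is adjacent to the root.

Now trace this connector along $S$. At a single slot or a fixed cherry, the continuation is determined. At a variable cherry there are at most $\Delta^2$ choices. At the last terminal there are at most $\Delta$ choices for the value of $\phi$. Since $|\cC|=O(k/h)$, we obtain
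\[
N(S)\le2^k\Delta^{O(\kappa^2k)}.
\]

Apply \eqref{eq:spread} for each $W$, and average over $W$ using \eqref{eq:W} and \eqref{eq:vertices}. This gives
\[
\Pr[S\subseteq A]\le(3\gamma)^{(1+\Omega(\kappa))k}\left(\frac{C\Delta^{O(\kappa^2)}}M\right)^k\le\left(\frac{C\sigma^{\Omega(\kappa)}\Delta^{O(\kappa^2)}}n\right)^k.
\]
Recall that $\sigma\le\log^{-1/250}n$ and $\Delta\le10\log^2n$. So, for small $\kappa$, the set $A$ is $q$-spread with $q=1/(n\log^{2c_1}n)$ for some $c_1=c_1(\eps)\in(0,1/4)$.

As $d\ge\log n$, Theorem \ref{thm:spread} shows that $G_2$ contains a value of $A$ with probability at least $1-\exp(-2\log^{1+c_1}n)$. Adding the probability $e^{-\delta n}$ excluded in Step 1 proves Lemma \ref{lem:conn}. \qed

\end{document}
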